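\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{enumerate}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\W}{\mathfrak{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Short proofs of two theorems on monochromatic triangles in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Jel\'{\i}nek, Kyn\v cl, Stola\v r and
Valla on two-colorings of the plane. The first says that if one color class is
closed, then every three-point set has a monochromatic translated and rotated
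copy. We deduce it directly from the connectedness of the circle.

The second says that a polygonal coloring avoids the unit equilateral triangle,
after a recoloring of its boundary, exactly when it is zebra-like. Our proof
starts from the fact that the color changes on the unit circle around a boundary
point are invariant under rotation by $\pi/3$. We also recover the consequence
that polygonal colorings contain all nonequilateral triangles.
\end{abstract}

\section{Introduction}

A typical question of Euclidean Ramsey theory fixes a finite set of points and a
number of colors, and asks whether a congruent copy of the set must appear in a
single color, however the space is colored. The subject was founded by Erd\H os,
Graham, Montgomery, Rothschild, Spencer and Straus \cite{erdi,erdiii}. The case
treated here is that of three points, two colors and the plane.

Our terminology is that of \cite{jksv}. A \emph{triangle} is a set of three
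points, possibly collinear, and a \emph{unit triangle} is an equilateral one of
side~1. A \emph{copy} of a set is its image under an orientation-preserving
isometry. A \emph{coloring} $\chi=(\B,\W)$ divides the plane into a black set
$\B$ and a white set $\W$, and its \emph{boundary} is
$\Delta=\overline{\B}\cap\overline{\W}$. The coloring \emph{contains} a triangle
$T$ if some copy of $T$ is monochromatic, and \emph{avoids} $T$ if none is. We
identify the plane with $\bbC$, and write $\omega=e^{i\pi/3}$ and
$\langle z,w\rangle=\re(z\bar w)$.

Half-open strips of width $\sqrt3/2$, colored alternately, avoid the unit
triangle. It was conjectured in \cite{erdiii} that, up to scaling and the colors
on the boundary, no other coloring avoids any triangle. The same paper proposed
a weaker statement.

\begin{con}[Erd\H os et al.\ \cite{erdiii}]\label{con-weak}
Only equilateral triangles can be avoided by a coloring.
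\end{con}

This has been verified for several families of triangles
\cite{erdiii,sha,cmy,rs}. According to \cite{rs}, a complete solution, in the
form of a sketch and Lean code, was announced in October 2026. We have not
examined it and do not use it.

Jel\'{\i}nek, Kyn\v cl, Stola\v r and Valla \cite{jksv} restricted the coloring
instead of the triangle. They showed that a coloring with a closed color class
avoids no triangle at all. They also classified the polygonal colorings that
avoid the unit triangle, and found among them counterexamples to the stronger
conjecture. Both results cover equilateral triangles, about which
Conjecture~\ref{con-weak} says nothing. We know of no earlier proofs of them
besides the original ones.

We reprove both results in full. In \cite{jksv}, the first is obtained by a
reduction to the equilateral case, a proposition on almost equilateral triangles
and a compactness argument. Section~\ref{sec-closed} needs none of these. The
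hard direction of the classification takes ten lemmas and three claims in
\cite{jksv}, and five short lemmas in Section~\ref{sec-poly}. The idea of
inspecting the unit circle around a boundary point, and of finding a regular
hexagon on it, comes from \cite{jksv}. The saving comes from recording where this
circle \emph{changes color}, rather than where it meets the boundary. The set of
color changes has sixfold symmetry from the outset, and it is unaffected by
tangencies and corners.

We end the introduction with two lemmas. The first is used in both proofs.

\begin{lem}\label{lem-shift}
If two vertices of a triangle lie in an open set $U$ and the third lies in
$\overline U$, then $U$ contains a translate of the triangle.
\end{lem}
\begin{proof}
Move the third vertex into $U$ by a translation so short that the other two stay
in $U$.
\end{proof}

The second is the eight-point argument of \cite{erdiii}, written in coordinates.
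It is needed only in Section~\ref{sec-noneq}.

\begin{lem}\label{lem-eight}
Let $T=\{0,p,q\}$ be a triangle, and put
\[
D=q,\quad E=\omega q,\quad F=p+\omega^2q,\quad G=p+\omega q,\quad
H=\bar\omega p+\omega q.
\]
If $0$, $p$ and $\omega p$ have the same color, then
$\{0,p,\omega p,D,E,F,G,H\}$ contains a monochromatic copy of $T$.
\end{lem}
\begin{proof}
Since $\omega^2=\omega-1=-\bar\omega$, we have six copies of $T$:
\begin{align*}
T&=\{0,p,D\}, & \omega T&=\{0,\omega p,E\}, & p+\omega^2T&=\{p,\omega p,F\},\\
G-T&=\{G,E,F\}, & G-\omega T&=\{G,H,p\}, & E+\bar\omega T&=\{E,H,D\}.
\end{align*}
Say $0,p,\omega p$ are black. If none of the first five copies is monochromatic,
then $D,E,F$ are white, so $G$ is black, so $H$ is white. The sixth copy is then
white.
\end{proof}

\section{Colorings with a closed class}\label{sec-closed}

\begin{thm}[{\cite[Theorem~2.1]{jksv}}]\label{thm-closed}
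If $\B$ is closed, then the coloring $(\B,\W)$ avoids no triangle.
\end{thm}
\begin{proof}
Suppose that it avoids a triangle $T$, with sides $a,b,c$. Then both colors
occur, and since the plane is connected, there is a point
$A\in\B\cap\overline{\W}$. In any copy $\{A,P,Q\}$ of $T$, the points $P$ and $Q$
have different colors: they are not both black because $A$ is black, and they are
not both white by Lemma~\ref{lem-shift}.

Rotate such a copy about $A$. The rotations that make $P$ white and those that
make $Q$ white form two complementary open subsets of the circle of rotations, so
one of these subsets is empty. Hence the circles with center $A$ through $P$ and
through $Q$ are monochromatic and have different colors.

Any vertex of $T$ can be placed at $A$. Thus the circles with center $A$ and
radii $a,b,c$ have pairwise different colors, which is impossible with two
colors.
\end{proof}

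\section{Polygonal colorings}\label{sec-poly}

We write $\cC(A)$ for the circle of radius 1 about $A$. The next two definitions
are taken from \cite{jksv}.

\begin{defi}
A coloring is \emph{polygonal} if
\begin{itemize}
\item the interior of each color class is dense in that class;
\item $\Delta$ is a union of closed segments, half-lines and lines, all called
\emph{boundary segments}, any two of which have at most an endpoint in common;
\item each bounded set meets finitely many boundary segments.
\end{itemize}
The endpoints of the boundary segments are the \emph{boundary vertices}.
\end{defi}

A connected set that misses $\Delta$ is monochromatic. By the first condition,
both colors occur off $\Delta$ near every point of $\Delta$. So the two sides of
a boundary segment have different colors, and each boundary vertex lies on at
least two boundary segments. A \emph{twin} of $\chi$ is a coloring that also has
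boundary $\Delta$ and agrees with $\chi$ off $\Delta$.

Call a nonzero vector, a segment or a line \emph{steep} if it makes an angle of
at least $\pi/3$ with the real axis.

\begin{defi}\label{def-zebra}
A coloring is \emph{zebra-like} if, in some Cartesian coordinate system, its
boundary is the union of disjoint continuous curves $\cL_j$, $j\in\bbZ$, such
that for all $j$:
\begin{enumerate}[(a)]
\item $\cL_j+1=\cL_j$;
\item $\cL_{j+1}=\cL_j+\omega$;
\item the open region between $\cL_{j-1}$ and $\cL_j$ differs in color from the
one between $\cL_j$ and $\cL_{j+1}$;
\item for $A\in\cL_j$ and $B\in\cL_{j+1}$, we have $|B-A|\le1$ exactly when $B-A$
is steep.
\end{enumerate}
\end{defi}

\subsection{The result}

\begin{thm}[{\cite[Theorem~3.3]{jksv}}]\label{thm-poly}
A polygonal coloring $\chi$ has either all or none of these properties:
\begin{enumerate}
\item[(C1)] It is zebra-like.
\item[(C2)] Some twin of $\chi$ avoids the unit triangle.
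\item[(C3)] No monochromatic unit triangle has all its vertices off $\Delta$.
\end{enumerate}
\end{thm}

Twins agree off $\Delta$, so (C2) implies (C3). The main work is to derive (C1)
from (C3). We show that the unit circle around a boundary point changes color
exactly six times, in directions that stay fixed as the point moves along the
boundary. These directions turn out to be periods of $\Delta$. The remaining
implication, from (C1) to (C2), is Theorem~\ref{thm-twin}.

\subsection{The proof}

Until Theorem~\ref{thm-twin}, the coloring $\chi$ is polygonal and satisfies
(C3). In particular, $\Delta$ is nonempty. Any circle meets $\Delta$ in finitely
many points, which cut it into monochromatic open arcs. Traversing the circle
counterclockwise, we can therefore speak of its color \emph{just before} and
\emph{just after} any of its points.

\begin{defi}
A unit vector $u$ is a \emph{switch} of a point $A\in\Delta$ if $\cC(A)$ has
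different colors just before and just after $A+u$. The set of switches of $A$ is
denoted by $S(A)$.
\end{defi}

If $u\in S(A)$, then $A+u\in\Delta$. We shall also use the following two
observations.
\begin{enumerate}
\item[(O1)] If $A+u$ is an interior point of a boundary segment $t$, then
$u\in S(A)$ exactly when $t$ is not perpendicular to $u$, that is, not tangent to
$\cC(A)$.
\item[(O2)] Suppose that $\cC(A)$ contains no boundary vertex. If we follow
$\Delta$ from a point strictly inside $\cC(A)$, then the first point of $\cC(A)$
that we reach belongs to $A+S(A)$. Indeed, a tangent has no points inside the
circle.
\end{enumerate}

\begin{lem}\label{lem-alt}
Let $A\in\Delta$ and $|u|=1$. If $A+u$ and $A+\omega u$ are off $\Delta$, then
they have different colors. Consequently, $S(A)$ is nonempty and
$\omega S(A)=S(A)$.
\end{lem}
\begin{proof}
The two points form a unit triangle with $A$. If they had the same color, then
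Lemma~\ref{lem-shift}, applied to the interior of that color class, would
contradict (C3). So rotation by $\pi/3$ reverses the colors on $\cC(A)$, with
finitely many exceptions, and the second statement follows.
\end{proof}

\begin{defi}
A point $A\in\Delta$ is \emph{regular} if neither $A$ nor any point of $\cC(A)$
is a boundary vertex, and for each $u\in S(A)$ the boundary segments through $A$
and $A+u$ are parallel.
\end{defi}

\begin{lem}\label{lem-regular}
In any bounded set, all but finitely many points of $\Delta$ are regular.
\end{lem}
\begin{proof}
Only finitely many boundary segments and vertices lie within distance 1 of the
set, and a segment has at most two points at distance 1 from a given vertex. If
$u\in S(A)$, then also $-u=\omega^3u\in S(A)$, so $A+u$ and $A-u$ both lie on
$\Delta$. It is therefore enough to show, for lines $q,q_1,q_2$ that are not all
parallel, that at most two points $A\in q$ admit a unit vector $u$ with
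$A+u\in q_1$ and $A-u\in q_2$.

If $q_1$ and $q_2$ are parallel or equal, then $A$ is the point where $q$ meets
the line midway between them. Otherwise $u$ is the unique common point of the
lines $q_1-A$ and $A-q_2$, and this point is an affine function of $A$. The
function is injective, because no nonzero vector is parallel to both $q_1$ and
$q_2$. So it maps $q$ bijectively onto a line, and a line contains at most two
unit vectors.
\end{proof}

\begin{lem}\label{lem-six}
A regular point $A$ has exactly six switches, and none of them is perpendicular
to the boundary segment through $A$.
\end{lem}
\begin{proof}
Rotate the plane so that this segment is horizontal, with black above it. The
boundary segments through the points of $A+S(A)$ are horizontal too, so
$\pm i\notin S(A)$ by (O1). By Lemma~\ref{lem-alt}, it remains to show that at
most one switch has its argument in $(\pi/6,\pi/2)$.

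Let $u$ be such a switch. The circle $\cC(A)$ passes upward through a horizontal
boundary segment at $A+u$, and downward through one at $A+\omega u$. By
Lemma~\ref{lem-alt}, its color changes at these two points are opposite. Hence
the two segments have the same color above them. If that color were black, then a
small upward shift of the unit triangle $\{A,A+u,A+\omega u\}$ would violate
(C3). So $\cC(A)$ turns from black to white at every switch with argument in
$(\pi/6,\pi/2)$. Since it cannot do so at two consecutive switches, there is at
most one.
\end{proof}

By a \emph{component} we mean a connected component of $\Delta$.

\begin{lem}\label{lem-const}
All points of a component have the same switches.
\end{lem}
\begin{proof}
Let $I$ be an open subinterval of a boundary segment, consisting of regular
points. Take $A\in I$ and $u\in S(A)$, and let $t$ be the boundary segment
through $A+u$. The interval $I+u$ is parallel to $t$ and contains no boundary
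vertex, so it lies in the interior of $t$. By (O1), $u$ is a switch of every
point of $I$. Thus $S(A)$ is the same set $S$ for all $A\in I$.

Now let $X$ be an endpoint of $I$, and let $u,u'$ be unit vectors with
$X+u,X+u'\notin\Delta$. For $A\in I$ near $X$, the points $A+u$ and $A+u'$ are
off $\Delta$ and have the colors of $X+u$ and $X+u'$. So these two colors differ
exactly when the arc from $u$ to $u'$ contains an odd number of elements of $S$.
Taking $u$ and $u'$ close to a given unit vector, on its two sides, we get
$S(X)=S$.

By Lemma~\ref{lem-regular}, each $X\in\Delta$ has a neighborhood in $\Delta$ made
up of $X$ and finitely many such intervals ending at $X$. Hence $S(X)$ is locally
constant on $\Delta$.
\end{proof}

We may now speak of the switches of a component $\Gamma$. By
Lemmas~\ref{lem-alt} and~\ref{lem-six}, they form a regular hexagon of side 1,
and none of them is perpendicular to a segment of $\Gamma$. Moreover,
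$\Gamma+v\subseteq\Delta$ for each switch $v$ of $\Gamma$. The first step of the
next proof adapts the idea of \cite[Lemma~3.12]{jksv}.

\begin{lem}\label{lem-graph}
Let $\Gamma$ be a component. After a suitable rotation of the plane, its switches
are the powers of $\omega$, and $\Gamma$ is the graph of a $1$-periodic piecewise
linear function on the real axis, with all slopes in $(-1/\sqrt3,1/\sqrt3)$.
\end{lem}
\begin{proof}
Let $v$ be a switch of $\Gamma$, and let $X$ be a boundary vertex on $\Gamma$. We
claim that at most one boundary segment leaves $X$ into the half-plane
$\langle z-X,v\rangle>0$. Suppose that two do. Choose points $Y_1,Y_2$ on them,
strictly inside $\cC(X+v)$ and at distance less than $1/2$ from $X$. Let $A\ne X$
be a point of the first segment, so near $X$ that $Y_1$ and $Y_2$ are strictly
inside $\cC(A+v)$. The point $X$ is strictly outside this circle, because
$\langle A-X,v\rangle>0$. So $\cC(A+v)$ crosses both $XY_1$ and $XY_2$. By (O1),
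the boundary point $A+v$ has two switches less than 1 apart, a contradiction.

The claim also holds for the switch $-v$. Hence exactly two segments meet at each
vertex of $\Gamma$, and $\langle z,v\rangle$ is strictly monotone along $\Gamma$.
Thus $\Gamma$ is a simple polygonal curve that has no endpoints and is not
closed. By local finiteness, it goes to infinity in both directions.

Fix a segment of $\Gamma$. It is perpendicular to no switch, so it makes an angle
less than $\pi/6$ with some switch. Rotate the plane so that this switch is~$1$,
and traverse $\Gamma$ so that the chosen segment runs to the right. Then
$\langle z,\omega\rangle$ and $\langle z,\bar\omega\rangle$ increase on this
segment, and therefore on all of $\Gamma$. This says that every segment of
$\Gamma$ has its direction in the cone $|\arg z|<\pi/6$. So $\Gamma$ is a graph
over the whole real axis, with the stated slopes.

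Finally, follow $\Gamma$ to the right from a regular point $A$. By (O2), we reach
a point $A+u$ with $u\in S(A)$. As $|\arg u|<\pi/6$, we have $u=1$. Regular points
are dense in $\Gamma$, so the function is $1$-periodic.
\end{proof}

\begin{proof}[Proof that (C3) implies (C1)]
Fix a component $\cL_0$, and rotate the plane as in Lemma~\ref{lem-graph}. By the
same lemma, every other component is invariant under translation by one of its
own switches. This switch is horizontal, since otherwise the component would have
points both above and below $\cL_0$, and would meet it. So the switches of every
boundary point are the powers of $\omega$. It follows that $\Delta$ is invariant
under translation by the lattice $\Lambda=\bbZ+\bbZ\omega$. In particular, the
curves $\cL_j=\cL_0+j\omega$ are components. They are distinct, and ordered from
bottom to top, because their maximum heights increase with $j$.

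There are no other components. Indeed, let $A\in\cL_0$ be regular. The open unit
discs centered at the points of $A+\Lambda$ cover the plane, so any component has
a $\Lambda$-translate with a point strictly inside $\cC(A)$. This translate is
unbounded, and by (O2) it meets $A+\Lambda$. Hence the component itself meets
$A+\Lambda\subseteq\bigcup_j\cL_j$. This proves (a) and (b) of
Definition~\ref{def-zebra}, and (c) holds because the color changes across every
boundary segment.

For (d), we may take $A\in\cL_0$ and $B\in\cL_1$, with the origin at $A$. Then
$\cL_1$ passes through $\omega$ and $\omega^2=\omega-1$. If $\re B>1/2$, then
$B=\omega+w$ with $|\arg w|<\pi/6$. Hence $|B|>1$ and $-\pi/6<\arg B<\pi/3$, so
$B$ is not steep. The case $\re B<-1/2$ is symmetric.

Now let $r=|\re B|\le1/2$. The slopes of $\cL_1$ are less than $\sqrt3$ in
absolute value, so
\[
\im B\ \ge\ \tfrac{\sqrt3}{2}-\sqrt3\left(\tfrac12-r\right)=\sqrt3\,r,
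\]
and $B$ is steep. We must show that $|B|\le1$. By continuity, moving $A$ and $B$
along their graphs with $\re(B-A)$ fixed, we may assume that $A$ is regular.
Followed to the right from $\omega^2$, the curve $\cL_1$ enters the open unit
disc, because $\langle w,\omega^2\rangle<0$ whenever $|\arg w|<\pi/6$. By (O2), it
stays there until it reaches another power of $\omega$. This can only be $\omega$,
since the remaining four lie on $\cL_0$ and $\cL_{-1}$. Thus $|B|\le1$.
\end{proof}

The last implication already has a short proof in \cite{jksv}, which we follow.
It does not require the coloring to be polygonal.

\begin{thm}[{\cite[Theorem~3.19]{jksv}}]\label{thm-twin}
If $\chi$ is zebra-like, then some twin of $\chi$ avoids the unit triangle.
\end{thm}
\begin{proof}
No chord of $\cL_j$ is steep. For if $A,A+w\in\cL_j$ with
$\pi/3\le\arg w\le2\pi/3$, then $A+w+\omega\in\cL_{j+1}$, and $w+\omega$ is steep
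and longer than 1, contrary to (d). So $\cL_j$ is the graph of a continuous
periodic function, each steep line crosses it exactly once, and $\cL_{j+1}$ lies
above it.

Let $Z_j$ consist of the points on or above $\cL_j$ and strictly below
$\cL_{j+1}$. Give $\cL_j$ the color of the rest of $Z_j$. This defines a twin in
which the sets $Z_j$ alternate in color. Suppose that it has a monochromatic unit
triangle. Since $Z_j+\omega=Z_{j+1}$, no edge is parallel to $\omega$, and so
exactly one edge is steep.

By (d), a unit segment that is not steep cannot meet two consecutive curves. Its
ends therefore lie in equal or adjacent sets $Z_j$, and in the same one if they
have the same color. Applying this to the two edges that are not steep, we find
all three vertices in one set $Z_j$. But, again by (d), the line of the steep
edge meets $Z_j$ in a half-open segment of length at most 1. Such a segment has no
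two points at distance 1.
\end{proof}

Theorem~\ref{thm-poly} is now proved.

\subsection{Nonequilateral triangles}\label{sec-noneq}

For completeness, we include the application given in \cite{jksv}, with the same
deduction.

\begin{thm}[{\cite[Theorem~3.20]{jksv}}]
In a polygonal coloring, each nonequilateral triangle $T$ has a monochromatic
copy disjoint from $\Delta$.
\end{thm}
\begin{proof}
Call $a>0$ \emph{exceptional} if no monochromatic equilateral triangle of side
$a$ is disjoint from $\Delta$. In that case the coloring is a zebra-like coloring
scaled by $a$, by Theorem~\ref{thm-poly}. Its components then run in a common
direction, and their maximum heights in the perpendicular direction form an
arithmetic progression with difference $a\sqrt3/2$. So $\Delta$ determines $a$,
and at most one number is exceptional.

Hence some side length of $T$ is not exceptional. With a suitable origin, we get
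a monochromatic triangle $\{0,p,\omega p\}$ off $\Delta$ and a copy $\{0,p,q\}$
of $T$. Since $\Delta$ is nowhere dense, a small translation moves all eight
points of Lemma~\ref{lem-eight} off $\Delta$ and keeps the equilateral triangle
monochromatic. The lemma then gives the required copy.
\end{proof}

\section{Concluding remarks}

Both main proofs rest on the same fact: a boundary point can be given either
color by an arbitrarily small translation, so the other two vertices of an
avoided triangle must disagree. When one class is closed, this is already
incompatible with the connectedness of the circle. When the coloring is
polygonal, it leaves only the zebra-like colorings.

The authors of \cite{jksv} suggested extending their results to regions bounded
by continuous curves, and we do not achieve this. The first assertion of
Lemma~\ref{lem-alt} holds for such regions. However, we use the straightness of
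the boundary in Lemma~\ref{lem-regular}, and we use throughout that a circle
meets the boundary in finitely many points.

\begin{thebibliography}{9}

\bibitem{cmy}
G.~Currier, K.~Moore and C.~H.~Yip,
Any two-coloring of the plane contains monochromatic 3-term arithmetic
progressions, \emph{Combinatorica} 44 (2024), 1367--1380.

\bibitem{erdi}
P.~Erd\H os, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer and
E.~G.~Straus, Euclidean Ramsey theorems~I,
\emph{J. Combin. Theory Ser.~A} 14 (1973), 341--363.

\bibitem{erdiii}
P.~Erd\H os, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer and
E.~G.~Straus, Euclidean Ramsey theorems~III, in: \emph{Infinite and Finite
Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 559--583.

\bibitem{jksv}
V.~Jel\'{\i}nek, J.~Kyn\v cl, R.~Stola\v r and T.~Valla,
Monochromatic triangles in two-colored plane,
\emph{Combinatorica} 29 (2009), 699--718. Statement numbers and comparisons
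refer to the version arXiv:math/0701940.

\bibitem{rs}
T.~Rauch-M\"uller and A.~Sagdeev,
Monochromatic or rainbow triangles in the triangular lattice,
arXiv:2611.13066 (2026).

\bibitem{sha}
L.~E.~Shader, All right triangles are Ramsey in $E^2$!,
\emph{J. Combin. Theory Ser.~A} 20 (1976), 385--389.

\end{thebibliography}

\end{document}
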